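\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\HH}{{\mathcal H}}

\begin{document}

\title[Fractional NLS with non-radial data]{The Cauchy problem for the fractional NLS with small powers and non-radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to one endpoint, the exponents $s<1$ for which the fractional NLS of order $\alpha\in(1,2)$ on $\R^d$, $d\geq3$, can be solved perturbatively in $H^s$. Every power is allowed and no symmetry is assumed. In particular, all the energy-subcritical defocusing equations are globally well-posed in the energy space when $\alpha$ exceeds an explicit $\alpha_d<2$. The proof rests on a weighted $L^2$ estimate that loses no derivatives, obtained from local smoothing across moving hyperplanes and dispersion.
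\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy theory of the fractional nonlinear Schr\"odinger equation introduced by Laskin \cite{L}. For the classical NLS, Strichartz estimates give well-posedness down to the exponents dictated by the symmetries \cite{CW}. For a dispersion of order less than two these estimates lose derivatives \cite{COX}, and the theory is much less complete. We refer to \cite{CHKL}, \cite{D}, \cite{GSWZ}, \cite{GW}, \cite{HS}, \cite{W} for the Cauchy problem, and to \cite{BHL}, \cite{FLS} for blow-up and ground states.
\\

Let $d\geq 3$, $1<\alpha<2$ and $p>1$. We study
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu=|D|^\alpha u+f(u),\quad f(u)=\pm|u|^{p-1}u,\quad (t,x)\in\R\times\R^d,\\
u(0,x)=u_0(x)\in H^s(\R^d),
\end{cases}
\end{equation}
where the sign $+$ is the defocusing one. We write $S(t)=e^{-it|D|^\alpha}$ and
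$$
s(q)=\frac d2-\frac{\alpha}{q},
$$
so that the scaling exponent is $s_c=s(p-1)$. The energy space is $H^{\alpha/2}$.
\\

For radial data the loss of derivatives disappears if $\alpha>\frac{2d}{2d-1}$, see \cite{GW}, \cite{GSWZ}. For general data, the results of Hong and Sire \cite{HS} and of Dinh \cite{D} are obtained by placing $u$ in $L^{p-1}_tL^\infty_x$. They give local well-posedness for
\begin{equation}\label{known}
s>s(\max\{p-1,2\}),
\end{equation}
and for $s=s_c$ if $p>3$. The critical theory for $p\leq3$ is stated as an open problem in \cite{D}. Moreover \eqref{known} contains the energy space only if $\alpha>d/2$, which never happens for $d\geq4$. For lack of a complete theory in the energy space, the blow-up results of \cite{BHL} are formulated for solutions that are assumed to be more regular.
\\

We show that the number $2$ in \eqref{known} can be replaced by
$$
q_0=\max\Big\{\frac4d,\ 4-2\alpha\Big\}<2,
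$$
and by nothing smaller. We set
\begin{equation}\label{s0}
s_0=s(q_0)=\max\Big\{\frac{d(2-\alpha)}4,\ \frac{d+1}2-\frac1{2-\alpha}\Big\}>0 .
\end{equation}
The space $Y^s(I)\subset C(I;H^s)$ in the next statement is defined in Section \ref{prel}.

\begin{theorem}\label{main}
Let $s_0<s<1$ and $s\geq s_c$. For every $u_0\in H^s$ there are $T>0$ and a unique solution $u\in Y^s([0,T])$ of \eqref{NLS}. The flow is continuous from a neighborhood of $u_0$ in $H^s$ to $C([0,T];H^s)$. In addition:
\begin{itemize}
\item if $s>s_c$, then $T$ depends only on $\|u_0\|_{H^s}$;
\item if $s=s_c$ and $\|u_0\|_{\dot H^{s}}$ is small, then $u$ is global and $S(-t)u(t)$ converges in $H^s$ as $t\to\infty$;
\item if $\|u_0\|_{H^s}$ is small, then one can take $T=1$ and
\begin{equation}\label{pert}
\sup_{0\leq t\leq T}\|u(t)-S(t)u_0\|_{H^s}\leq C\|u_0\|_{H^s}^p .
\end{equation}
\end{itemize}
\end{theorem}

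Instead of estimating $\|u(t)\|_{L^\infty}$, we prove that $|u|^{\frac{p-1}2}$ is a smooth perturbation of $S(t)$ in the sense of Kato \cite{K}, that is,
\begin{equation}\label{kato}
\iint|u|^{p-1}|S(t)\varphi|^2\,dxdt\lesssim\|\varphi\|_{L^2}^2 .
\end{equation}
Two effects are used together. A wave of high frequency quickly crosses the region where a component of $u$ of lower frequency is large, as in the bilinear estimates of Bourgain \cite{B2}. At the same time it disperses in the transverse directions. Estimates of the type \eqref{kato} with time-dependent weights were studied by Koh and Seo \cite{KS}, with weights in Morrey--Campanato classes. Here we exploit the fact that the weight is itself built from a solution.
\\

Our second result says that the range in Theorem \ref{main} is optimal. Let ${\mathcal S}_0$ be the set of the functions $\varphi$ with $\hat\varphi\in C_c^\infty(\R^d\setminus\{0\})$.

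\begin{theorem}\label{sharp}
Let $s<\max\{s_0,s_c\}$ and $T>0$. Then the first Picard iterate
$$
{\mathcal A}(\varphi)=\int_0^TS(-t)f(S(t)\varphi)\,dt
$$
is unbounded in $H^s$ on the set $\{\varphi\in{\mathcal S}_0:\|\varphi\|_{H^s}\leq1\}$. If moreover $H^s\subset L^{\max\{2,p\}}$, then there is no constant $C$ such that all the small data in ${\mathcal S}_0$ generate a solution on $[0,T]$ satisfying \eqref{pert}.
\end{theorem}

The first number in \eqref{s0} comes from the Knapp example. The second one, which is the larger when $\alpha<2-\frac2d$, seems to be new. It comes from an interaction between the frequencies $N$ and $N^{1-\alpha/2}$.

Let us spell out the two theorems in the energy space. We set
$$
\alpha_d=\frac{d+3-\sqrt{(d-1)^2+8}}{2}\in(1,2).
$$
For instance $\alpha_3=3-\sqrt3\approx1.27$ and $\alpha_4\approx1.44$.

\begin{theorem}\label{energy}
Let $1<p\leq\frac{d+\alpha}{d-\alpha}$. If $\alpha>\alpha_d$, then Theorem \ref{main} applies with $s=\alpha/2$, and the solutions conserve $\|u\|_{L^2}$ and
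$$
E(u)=\frac12\int\big||D|^{\alpha/2}u\big|^2\pm\frac1{p+1}\int|u|^{p+1}.
$$
They are global for all $u_0\in H^{\alpha/2}$ in the defocusing case if $p<\frac{d+\alpha}{d-\alpha}$, and in the focusing case if $p<1+\frac{2\alpha}d$. If $p=\frac{d+\alpha}{d-\alpha}$, small data are global and scatter.

If $\alpha<\alpha_d$, then \eqref{pert} fails in $H^{\alpha/2}$ for every $T>0$.
\end{theorem}

To our knowledge, Theorem \ref{energy} is the first well-posedness result in the energy space for non-radial data when $d\geq4$. For $d=3$ it lowers the threshold $\alpha>3/2$ of \cite{D} to $\alpha>3-\sqrt3$.

Three questions are not addressed. The first is the endpoint $s=s_0$. The second is the range $s\geq1$; this restriction excludes neither the energy space nor, for $d=3$ and $p\leq3$, the exponents close to the threshold. Finally, Theorem \ref{sharp} rules out a perturbative theory below the threshold, but not a continuous flow built by other means.
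\\

{\bf Notations.} We set $\beta=2-\alpha\in(0,1)$. The letters $N,\mu,\lambda$ denote dyadic numbers, except in Section \ref{opt}. The $P_N$, $N\in2^\Z$, are Littlewood--Paley projections with symbols valued in $[0,1]$. A function has frequency $N$ if its Fourier transform in $x$ is supported in $\{N/2\leq|\xi|\leq2N\}$. We write $\Delta_hu=u(\cdot-h)-u$, and we recall that for $0<s<1$
\begin{equation}\label{Hs}
\|\varphi\|_{\dot H^s}^2\sim\int_{\R^d}\|\Delta_h\varphi\|_{L^2}^2\,\frac{dh}{|h|^{d+2s}} .
\end{equation}
The interval $I$ is of the form $[t_*,t^*]$ or $[t_*,\infty)$, and $\iint$ is the integral over $I\times\R^d$. Implicit constants never depend on $I$. Negative times are treated by changing $u(t)$ into $\bar u(-t)$.

\section{Preliminary facts on the linear flow}\label{prel}

We collect here two estimates for $S(t)$, and the spaces to which they will be transferred.

\subsection{Linear estimates}
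For $v>0$ and $g\geq0$ we introduce the largest integral of $g$ over a hyperplane moving with speed $v$:
$$
\HH_v(g)=\sup_{|\omega|=1,\ c\in\R}\ \int_I\int_{\omega^\perp}g\big(t,(c+vt)\omega+y\big)\,dydt .
$$

\begin{proposition}\label{linear}
If $\varphi$ has frequency $N$, $2\leq\sigma\leq\infty$ and $\frac2\sigma+\frac d\rho=\frac d2$, then
\begin{equation}\label{str}
\|S(t)\varphi\|_{L^\sigma_tL^\rho_x}\lesssim N^{\beta/\sigma}\|\varphi\|_{L^2}.
\end{equation}
If $\varphi$ has frequency $1$, $v\geq8$ and $r\geq2$, then
\begin{equation}\label{smooth}
\HH_v\big(|S(t)\varphi|^r\big)\lesssim v^{-1}\|\varphi\|_{L^2}^r .
\end{equation}
\end{proposition}

\begin{proof}
The bound \eqref{str} is the Strichartz estimate of \cite{COX}, \cite{KT}. For \eqref{smooth} we use the argument of \cite{KPV} in a moving frame. By Bernstein's inequality we may take $r=2$, and by rotation $\omega=e_1$. We have
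$$
S(t)\varphi(c+vt,y)=(2\pi)^{-d}\int e^{it(v\xi_1-|\xi|^\alpha)+iy\cdot\xi'}e^{ic\xi_1}\hat\varphi(\xi)\,d\xi .
$$
On $\{|\xi|\leq2\}$ the derivative of $v\xi_1-|\xi|^\alpha$ in $\xi_1$ is at least $v/2$. We take this function as a new variable and apply Plancherel's theorem in $(t,y)$.
\end{proof}

\subsection{Function spaces}
We work with spaces of bounded $2$-variation, following \cite{KoT}, \cite{HHK}.

\begin{definition}
For a right-continuous $u:I\to L^2$ we set
$$
\|u\|_V=\sup_{t\in I}\|u(t)\|_{L^2}+\sup_{t_0<\dots<t_n}\Big(\sum_{k=1}^n\|S(-t_k)u(t_k)-S(-t_{k-1})u(t_{k-1})\|_{L^2}^2\Big)^{1/2}
$$
and $\|u\|_Y^2=\sum_N\|P_Nu\|_V^2$. We call $V$ and $Y$ the corresponding Banach spaces. For $0<s<1$, the space $Y^s(I)$ consists of the $u\in Y\cap C(I;L^2)$ such that
$$
\|u\|_{Y^s}^2=\|u\|_Y^2+\int_{\R^d}\|\Delta_hu\|_Y^2\,\frac{dh}{|h|^{d+2s}}<\infty .
$$
\end{definition}

We have $\|u\|_V\lesssim\|u\|_Y$, and $\|S(t)\varphi\|_Y\leq C_0\|\varphi\|_{L^2}$ for some constant $C_0$. These norms do not increase under restriction to a subinterval, or under Fourier multipliers bounded by $1$. By \eqref{Hs} and dominated convergence, $Y^s(I)\subset C(I;H^s)$. The following decomposition is taken from \cite{KoT}, \cite{HHK}.

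\begin{lemma}\label{steps}
Let $u$ have frequency $N$ and $\|u\|_V\leq1$. Then $u=\sum_{n\geq0}u^n$ in $L^\infty(I;L^2)$, where
$$
u^n=\sum_k\mathbf 1_{I_{n,k}}(t)S(t)\varphi_{n,k}.
$$
For each $n$ the intervals $I_{n,k}$ are disjoint, the $\varphi_{n,k}$ have frequency $N$, and
\begin{equation}\label{atoms}
\sum_k\|\varphi_{n,k}\|_{L^2}^r\lesssim2^{-n(r-2)},\qquad r\geq2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z(t)=S(-t)u(t)$. Starting from $t_0=t_*$, let $t_{k+1}$ be the infimum of the $t>t_k$ such that $\|z(t)-z(t_k)\|_{L^2}>2^{-n}$. By right continuity $\|z(t_{k+1})-z(t_k)\|_{L^2}\geq2^{-n}$, so the process stops after at most $4^n$ steps. The step function $z^n$ with values $z(t_k)$ is at distance at most $2^{-n}$ from $z$. We take $u^n=S(t)(z^n-z^{n-1})$, with $z^{-1}=0$. It has $O(4^n)$ steps, each of size $O(2^{-n})$.
\end{proof}

In particular, by \eqref{str}, \eqref{smooth} and \eqref{atoms}, a function $b$ of frequency $1$ with $\|b\|_V\leq1$ satisfies, for $r>2$, $v\geq8$ and $r_0=2+\frac4d$,
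\begin{equation}\label{transfer}
\sup_t\int|b|^rdx\lesssim1,\qquad \HH_v(|b|^r)\lesssim v^{-1},\qquad\iint|b|^{r_0}\lesssim1 .
\end{equation}

\section{The weighted $L^2$ estimate}

The next proposition is the core of the paper.

\begin{proposition}\label{key}
Let $q>q_0$ and set $[b]_q=\sup_\mu\mu^{s(q)}\|P_\mu b\|_V$. Then for all $b,w\in Y$
\begin{equation}\label{keyest}
\iint|b|^q|w|^2\lesssim[b]_q^q\,\|w\|_Y^2 .
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{key}}
We have $q_0=2\max\{2/d,\beta\}<2$. Hence we can fix $\theta$, $r$ and $q_1$ such that
\begin{equation}\label{param}
\max\{2/d,\beta\}<\theta<1,\qquad2<r<r_0,\qquad r\theta<q_1<q .
\end{equation}
We set $\delta=\min\{\beta,\theta-\beta\}>0$ and $m(N)=\min\{N,N^{-1}\}$. In the three lemmas below, $b$ has frequency $1$ and $\|b\|_V\leq1$. We begin by smoothing out the level sets of $b$.

\begin{lemma}\label{weights}
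There are functions $0\leq\Phi_\lambda\leq1$ on $I\times\R^d$, indexed by $\lambda\lesssim1$, whose Fourier transforms in $x$ are supported in the unit ball, and such that
\begin{equation}\label{layer}
|b|^{q_1}\lesssim\sum_{\lambda\lesssim1}\lambda^{q_1}\Phi_\lambda .
\end{equation}
Moreover, for $v\geq8$,
\begin{equation}\label{Phi}
\sup_t\int\Phi_\lambda\,dx\lesssim\lambda^{-r},\qquad\HH_v(\Phi_\lambda)\lesssim\frac{\lambda^{-r}}v,\qquad\|\Phi_\lambda\|_{L^{\frac{d+2}2}_{t,x}}\lesssim\lambda^{-4/d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(x)=(1+|x|)^{-d-1}$ and $B=|b|^r*\psi$, the convolution being in $x$. Since $b$ is reproduced by convolution with a Schwartz function, the inequalities of H\"older and Bernstein give $|b|^r\lesssim B\lesssim1$. Also $B(t,x-y)\geq2^{-d-1}B(t,x)$ for $|y|\leq1$.

Take a Schwartz function $\eta\geq0$ with $\eta(0)>0$, $\int\eta=1$ and $\hat\eta$ supported in the unit ball. We define
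$$
\Phi_\lambda=\min\{1,\lambda^{-r}B\}*\eta .
$$
Where $\lambda^r\leq B<(2\lambda)^r$ we have $|b|\lesssim\lambda$ and $\Phi_\lambda\gtrsim1$. This proves \eqref{layer}.

Next, $\Phi_\lambda\leq\lambda^{-r}|b|^r*(\psi*\eta)$ and $\psi*\eta\in L^1$. The first two bounds in \eqref{Phi} then follow from \eqref{transfer} by translation invariance. Finally $1<r_0/r<\frac{d+2}2$, so that
$$
\iint\Phi_\lambda^{\frac{d+2}2}\leq\iint\Phi_\lambda^{r_0/r}\lesssim\lambda^{-r_0}\iint|b|^{r_0}\lesssim\lambda^{-r_0},
$$
which is the third bound.
\end{proof}

\begin{lemma}\label{free}
If $\varphi$ has frequency $N$, then
$$
\iint\Phi_\lambda|S(t)\varphi|^2\lesssim\lambda^{-r\theta}m(N)^\delta\|\varphi\|_{L^2}^2 .
$$
\end{lemma}

\begin{proof}
We write $\Phi=\Phi_\lambda$ and $\Lambda=\lambda^{-r}\gtrsim1$. Let $N_0$ be a large constant depending on $d$ and $\alpha$.
\\
{\bf First case: $N\leq N_0$.} By \eqref{Phi} and $\Phi\leq1$ we have $\|\Phi\|_{L^\infty_tL^{d/2}_x}\lesssim\Lambda^{2/d}\lesssim\Lambda^\theta$. H\"older's inequality and \eqref{str} with $\sigma=2$ give the bound $\Lambda^\theta N^\beta\|\varphi\|_{L^2}^2$, which is enough.
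\\
{\bf Second case: $N>N_0$.} Take $\chi\in C_c^\infty$ with $0\leq\chi\leq1$ and $\sum_{j\in\Z^d}\chi(\xi-j)=1$, and let $w_j=S(t)\chi(D-j)\varphi$. Only the $j$ with $|j|\sim N$ contribute. Because of the Fourier support of $\Phi$, the integral $\int\Phi w_j\bar w_{j'}dx$ vanishes unless $|j-j'|\lesssim1$. Since $\Phi\geq0$, we deduce
$$
\iint\Phi|S(t)\varphi|^2\lesssim\sum_j\iint\Phi|w_j|^2 .
$$
The supports of the $\chi(\cdot-j)$ have bounded overlap. By the $TT^*$ argument it is therefore sufficient to show that the operator on $L^2(I\times\R^d)$ with kernel
\begin{equation}\label{kernel}
\Phi^{1/2}(t,x)\,G_j(t-t',x-x')\,\Phi^{1/2}(t',x')
\end{equation}
has norm $O(\Lambda^\theta N^{\beta-\theta})$. Here $G_j(t,\cdot)$ is the convolution kernel of $S(t)\chi(D-j)^2$.

Set $\tau=N^\beta$, $\omega=j/|j|$ and $v=\alpha|j|^{\alpha-1}$. Then $v\sim N^{\alpha-1}$ and $v\geq8$. We have
$$
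|G_j(t,x)|=(2\pi)^{-d}\Big|\int e^{i(x-tv\omega)\cdot\xi-i(t/\tau)\phi(\xi)}\chi(\xi)^2d\xi\Big|,
$$
where $\phi(\xi)=\tau(|j+\xi|^\alpha-|j|^\alpha-v\omega\cdot\xi)$. On a fixed ball containing the support of $\chi$, the phase $\phi$ is bounded in every $C^k$. Since $\alpha>1$, its Hessian is positive definite. Both facts are uniform in $j$. We use stationary phase if $|x-tv\omega|\lesssim1+|t|/\tau$, and integrations by parts otherwise. This gives
\begin{equation}\label{G}
|G_j(t,x)|\lesssim\Big(1+\frac{|t|}\tau\Big)^{-d/2}\Big(1+\frac{|x-tv\omega|}{1+|t|/\tau}\Big)^{-2}.
\end{equation}

We split \eqref{kernel} into operators $T_\ell$, $\ell=1,2,4,\dots$. The operator $T_1$ corresponds to $|t-t'|\leq\tau$, and for $\ell\geq2$ the operator $T_\ell$ corresponds to $\ell\tau/2<|t-t'|\leq\ell\tau$. For fixed $t,t'$, the kernel \eqref{kernel} has norm at most $1$ on $L^2(\R^d)$. Hence
\begin{equation}\label{T1}
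\|T_\ell\|\lesssim\ell\tau=\ell N^\beta .
\end{equation}
On the other hand, Schur's test with the weight $\Phi^{1/2}$ bounds $\|T_\ell\|$ by the supremum in $(t,x)$ of the integral of $|G_j(t-t',x-x')|\Phi(t',x')$ over the relevant set of $(t',x')$. We foliate this set by the hyperplanes $x'\cdot\omega-vt'=c$. Setting $c_0=x\cdot\omega-vt$, we get from \eqref{G} and \eqref{Phi}
\begin{equation}\label{T2}
\|T_\ell\|\lesssim\ell^{-d/2}\,\HH_v(\Phi)\int_\R\Big(1+\frac{|c-c_0|}\ell\Big)^{-2}dc\lesssim\ell^{1-d/2}\Lambda N^{1-\alpha}.
\end{equation}
We multiply \eqref{T1} to the power $1-\theta$ by \eqref{T2} to the power $\theta$. As $\beta+\alpha-1=1$, the result is
$$
\|T_\ell\|\lesssim\ell^{1-\theta d/2}\Lambda^\theta N^{\beta-\theta}.
$$
This is summable in $\ell$ because $\theta>2/d$.
\end{proof}

\begin{lemma}\label{unit}
If $w\in V$ has frequency $N$, then
$$
\iint|b|^{q_1}|w|^2\lesssim m(N)^{\delta/2}\|w\|_V^2 .
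$$
\end{lemma}

\begin{proof}
Let $\|w\|_V=1$ and write $w=\sum_nw^n$ as in Lemma \ref{steps}. By Lemma \ref{free} and \eqref{atoms} with exponent $2$,
$$
\|\Phi_\lambda^{1/2}w^n\|_{L^2_{t,x}}\lesssim\lambda^{-r\theta/2}m(N)^{\delta/2}.
$$
By H\"older's inequality, the last bound in \eqref{Phi}, \eqref{str} and \eqref{atoms} with exponent $r_0$,
$$
\|\Phi_\lambda^{1/2}w^n\|_{L^2_{t,x}}\lesssim\lambda^{-2/d}\|w^n\|_{L^{r_0}_{t,x}}\lesssim\lambda^{-r\theta/2}m(N)^{-1}2^{-n(1-2/r_0)} .
$$
We take a geometric mean of these two bounds, with a small weight on the second one, and we sum in $n$. We obtain
$$
\iint\Phi_\lambda|w|^2\lesssim\lambda^{-r\theta}m(N)^{\delta/2}.
$$
The lemma follows from \eqref{layer}, since $q_1>r\theta$.
\end{proof}

\noindent{\em Proof of Proposition \ref{key}.}
We may assume $[b]_q=1$. Let $\gamma=\alpha/q$. The function $\mu^{-\gamma}(P_\mu b)(\mu^{-\alpha}t,\mu^{-1}x)$ has frequency $1$, and its norm in $V$ is at most $1$. After rescaling, Lemma \ref{unit} therefore reads
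\begin{equation}\label{scaled}
\mu^{\gamma(q-q_1)}\iint|P_\mu b|^{q_1}|P_Nw|^2\lesssim m(N/\mu)^{\delta/2}\|P_Nw\|_V^2 .
\end{equation}
To sum in $\mu$ we use Hedberg's trick \cite{H}. At a given point $(t,x)$, let
$$
M=\sum_\mu\mu^{\gamma(q-q_1)}|P_\mu b|^{q_1}.
$$
By Bernstein's inequality and the definition of $M$,
$$
|P_\mu b|\lesssim\min\big\{\mu^\gamma,\ M^{1/q_1}\mu^{-\gamma(q-q_1)/q_1}\big\}.
$$
The two bounds agree when $\mu^\gamma=M^{1/q}$. Summing the two geometric series, we find $|b|^q\lesssim M$ almost everywhere. Then \eqref{scaled} and Young's inequality for sequences give
$$
\iint|b|^q|w|^2\lesssim\sum_\mu\Big(\sum_Nm(N/\mu)^{\delta/4}\|P_Nw\|_V\Big)^2\lesssim\|w\|_Y^2 .
$$
\qed

\subsection{The Duhamel term}
For $b\in Y$ we define
$$
\K_I(b)=\sup_{\|w\|_Y\leq1}\iint|b|^{p-1}|w|^2 .
$$
This quantity is invariant under translations of $b$ in $x$.

\begin{lemma}\label{duhamel}
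Assume that $\K_I(b)<\infty$ and $|F|\leq|b|^{p-1}|w|$, with $w\in Y$. Then $\I F(t)=\int_{t_*}^tS(t-t')F(t')dt'$ is well defined by duality, it belongs to $C(I;L^2)$, and
\begin{equation}\label{duh}
\|\I F\|_Y\lesssim\K_I(b)\|w\|_Y .
\end{equation}
If $I=[t_*,\infty)$, then $S(-t)\I F(t)$ converges in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We pair $F$ with $S(t)\varphi$ and use the Cauchy--Schwarz inequality. For every interval $J\subset I$ this gives
$$
\Big\|\int_JS(-t)F(t)dt\Big\|_{L^2}^2\lesssim\K_I(b)\int_J\int|b|^{p-1}|w|^2\,dxdt .
$$
All the assertions except \eqref{duh} follow.

Now take finitely many $N$ and, for each of them, finitely many disjoint intervals $J_{N,k}\subset I$ of the form $[t_1,t_2)$. By duality there are $\varphi_{N,k}$ with $\sum_{N,k}\|\varphi_{N,k}\|_{L^2}^2=1$ such that
$$
\Big(\sum_{N,k}\Big\|P_N\int_{J_{N,k}}S(-t)F(t)dt\Big\|_{L^2}^2\Big)^{1/2}=\iint F\bar z,\qquad z=\sum_{N,k}\mathbf 1_{J_{N,k}}S(t)P_N\varphi_{N,k}.
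$$
For fixed $N$, the sum over $k$ has norm $\lesssim(\sum_k\|\varphi_{N,k}\|_{L^2}^2)^{1/2}$ in $V$. Thus $\|z\|_Y\lesssim1$, and the right-hand side is $\lesssim\K_I(b)\|w\|_Y$ by Cauchy--Schwarz. Since $\I F(t_*)=0$, this proves \eqref{duh}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{wp}

By a solution we mean a fixed point of $\Gamma u=S(t)u_0-i\I f(u)$. We first estimate $\K_I$. For a function $\varrho\geq0$ on $\R^d$ and $\mu\geq0$, let
$$
c_\mu(\varrho)=\Big(\int_{\R^d}\frac{\varrho(h)^2}{1+\mu|h|}\,\frac{dh}{|h|^{d+2s}}\Big)^{1/2}.
$$
If $c_0(\varrho)<\infty$, then $c_\mu(\varrho)$ decreases to $0$ as $\mu\to\infty$.

\begin{lemma}\label{small}
Let $s$ be as in Theorem \ref{main}, let $u\in Y^s(I)$, and assume $\|\Delta_hu\|_Y\leq\varrho(h)$ for all $h$. If $s>s_c$, there is $\kappa>0$ such that
\begin{equation}\label{Ksub}
\K_I(u)\lesssim|I|^\kappa\|u\|_{Y^s}^{p-1}.
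\end{equation}
If $s=s_c$, then for every $N$
\begin{equation}\label{Kcrit}
\K_I(u)\lesssim c_0(\varrho)^{p-1},\qquad\K_I(u)\lesssim|I|N^\alpha c_0(\varrho)^{p-1}+c_N(\varrho)^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
The kernel $k_\mu$ of $P_\mu$ has mean zero, so $P_\mu u=\int k_\mu(h)\Delta_hu\,dh$. By the inequalities of Minkowski and Cauchy--Schwarz,
\begin{equation}\label{env}
\mu^s\|P_\mu u\|_V\lesssim c_\mu(\varrho).
\end{equation}

If $s>s_c$, we can choose $q>\max\{q_0,p-1\}$ with $0<s(q)\leq s$. Then $[u]_q\lesssim\|u\|_{Y^s}$ by \eqref{env}. With $\kappa=1-\frac{p-1}q$, H\"older's inequality gives
$$
\iint|u|^{p-1}|w|^2\leq\Big(\iint|u|^q|w|^2\Big)^{1-\kappa}\Big(|I|\,\|w\|_{L^\infty_tL^2_x}^2\Big)^\kappa ,
$$
and \eqref{Ksub} follows from Proposition \ref{key}.

If $s=s_c$, then $p-1>q_0$, and we apply Proposition \ref{key} with $q=p-1$. This gives the first bound in \eqref{Kcrit}. For the second one we write $u=u'+u''$ with $u'=\sum_{\mu\leq N}P_\mu u$. By \eqref{env} and Bernstein's inequality, $|u'|^{p-1}\lesssim N^\alpha c_0(\varrho)^{p-1}$ and $[u'']_{p-1}\lesssim c_N(\varrho)$.
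\end{proof}

We have $|f(z)-f(z')|\lesssim(|z|^{p-1}+|z'|^{p-1})|z-z'|$. Splitting the difference into two terms accordingly, we deduce from Lemma \ref{duhamel} that
\begin{equation}\label{lip}
\|\I(f(u)-f(\tilde u))\|_Y\lesssim\big(\K_I(u)+\K_I(\tilde u)\big)\|u-\tilde u\|_Y .
\end{equation}
With $\tilde u=0$ and $\tilde u=u(\cdot-h)$, this yields
\begin{equation}\label{tame}
\|\I f(u)\|_Y\lesssim\K_I(u)\|u\|_Y,\qquad\|\Delta_h\I f(u)\|_Y\lesssim\K_I(u)\|\Delta_hu\|_Y .
\end{equation}
{\bf Existence.} We put a frequency envelope, in the spirit of \cite{T}, into the definition of the set on which we iterate. Let $t_*=0$ and $\varrho(h)=2C_0\|\Delta_hu_0\|_{L^2}$, and let
$$
{\mathcal B}=\big\{u\in Y\cap C(I;L^2):\ \|u\|_Y\leq2C_0\|u_0\|_{L^2},\ \|\Delta_hu\|_Y\leq\varrho(h)\ \hbox{ for all }h\big\}.
$$
This is a nonempty closed subset of $Y$. By \eqref{Hs} it is contained in $Y^s(I)$, and $c_0(\varrho)\sim\|u_0\|_{\dot H^s}$. By \eqref{lip} and \eqref{tame} there is $\varepsilon_0>0$ such that $\Gamma$ maps ${\mathcal B}$ into itself, with Lipschitz constant $1/2$ in $Y$, as soon as
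\begin{equation}\label{cond}
\sup_{u\in{\mathcal B}}\K_I(u)\leq\varepsilon_0 .
\end{equation}
Lemma \ref{small} provides \eqref{cond} in each of the following situations.
\begin{itemize}
\item $s>s_c$ and $I=[0,T]$, with $T$ depending on $\|u_0\|_{H^s}$.
\item $s=s_c$ and $I=[0,T]$, where we first choose $N$ large and then $T$ small in \eqref{Kcrit}. Since $c_N(\varrho)$ is Lipschitz in $u_0\in H^s$, uniformly in $N$, the same $T$ works on a neighborhood of $u_0$.
\item $s=s_c$ and $I=[0,\infty)$, with $\|u_0\|_{\dot H^s}$ small.
\item $I=[0,1]$, with $\|u_0\|_{H^s}$ small. Here $\K_I(u)\lesssim\|u_0\|_{H^s}^{p-1}$, so \eqref{tame} and \eqref{Hs} imply \eqref{pert}.
\end{itemize}
{\bf Uniqueness.} If $u\in Y^s(I)$, then Lemma \ref{small} shows that $\K_J(u)\to0$ as $|J|\to0$, uniformly in $J\subset I$. Given two solutions in $Y^s(I)$ with the same datum, we apply \eqref{lip} on successive short intervals and conclude that they coincide.
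\\
{\bf Continuity and scattering.} Let $u_0^n\to u_0$ in $H^s$, and let $u^n,u$ be the solutions. By \eqref{lip} and \eqref{cond} we have $\|u^n-u\|_Y\lesssim\|u_0^n-u_0\|_{L^2}$. Hence $\sup_t\|\Delta_h(u^n-u)\|_{L^2}\to0$ for each $h$. This quantity is also bounded by $C(\|\Delta_hu^n_0\|_{L^2}+\|\Delta_hu_0\|_{L^2})$, which converges in $L^2(|h|^{-d-2s}dh)$. By the generalized dominated convergence theorem and \eqref{Hs}, $u^n\to u$ in $C(I;H^s)$.

If $I=[0,\infty)$, then $S(-t)u(t)$ converges in $L^2$ by Lemma \ref{duhamel}. Since $\|\Delta_hS(-t)u(t)\|_{L^2}\lesssim\varrho(h)$, it converges in $H^s$ by dominated convergence. \qed

\section{Proof of Theorem \ref{sharp}}\label{opt}

Testing the first iterate is a criterion that goes back to Bourgain \cite{B1}. Suppose that ${\mathcal A}$ is bounded on the set in the statement. By homogeneity,
\begin{equation}\label{Abound}
\|{\mathcal A}(\varphi)\|_{H^s}\lesssim\|\varphi\|_{H^s}^p,\qquad\varphi\in{\mathcal S}_0 .
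\end{equation}
We shall deduce that $s\geq\max\{s_0,s_c\}$. The first step is to show that an estimate of the type \eqref{kato} is necessary.

\begin{lemma}\label{nec}
Assume \eqref{Abound}. If $b_0,w_0\in{\mathcal S}_0$ and $w_0$ has frequency $N\geq1$, then
\begin{equation}\label{necest}
\int_0^T\!\!\int|S(t)b_0|^{p-1}|S(t)w_0|^2\,dxdt\lesssim\|b_0\|_{H^s}^{p-1}\|w_0\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\|b_0\|_{H^s}=\|w_0\|_{H^s}=1$, and that the sign in $f$ is $+$. For complex numbers $z,z'$ we have
\begin{multline*}
2\,\mathrm{Re}\big((f(z)-f(z'))\overline{(z-z')}\big)=(|z|^{p-1}+|z'|^{p-1})|z-z'|^2\\
+(|z|^{p-1}-|z'|^{p-1})(|z|^2-|z'|^2),
\end{multline*}
and the last term is nonnegative. Taking $z=b+w$ and $z'=b-w$, we get
$$
|b|^{p-1}|w|^2\leq\mathrm{Re}\big((f(b+w)-f(b-w))\bar w\big).
$$
Hence the left-hand side of \eqref{necest} is at most
$$
\big|\big\langle{\mathcal A}(b_0+w_0)-{\mathcal A}(b_0-w_0),w_0\big\rangle\big|\lesssim\|w_0\|_{H^{-s}}\sim N^{-2s}\sim\|w_0\|_{L^2}^2 .\qedhere
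$$
\end{proof}

Fix $\zeta\geq0$ in $C_c^\infty(\{0<|\xi|<1\})$ with $\int\zeta=1$, and let $a(x)=\int e^{ix\cdot\xi}\zeta(\xi)d\xi$. In what follows $c\in(0,T)$ is a small constant and $N\to\infty$. For $1\leq\mu\leq N/2$ we take
$$
w_0(x)=e^{iNx_1}a(\mu x),\qquad v=\alpha N^{\alpha-1},\qquad\tau=N^\beta\mu^{-2}.
$$
Then $\|w_0\|_{L^2}^2\sim\mu^{-d}$ and $\|w_0\|_{H^s}\sim N^s\mu^{-d/2}$. On the support of $\hat w_0$ we have $|\xi|^\alpha=N^\alpha+v(\xi_1-N)+O(\tau^{-1})$. Therefore
\begin{equation}\label{packet}
|S(t)w_0(x)|\geq\tfrac12\qquad\hbox{for }\ 0\leq t\leq c\tau,\quad|x-vte_1|\leq c/\mu .
\end{equation}
{\bf First case: $b_0=w_0$ and $\mu=N/2$.} From \eqref{necest} and \eqref{packet} we get $N^{-\alpha}\lesssim N^{(s-d/2)(p-1)}$. Thus $s\geq s_c$.
\\
{\bf Second case: $b_0=w_0$ and $\mu=N^{\beta/2}$.} Now $\tau=1$, and we get $1\lesssim N^s\mu^{-d/2}$. Thus $s\geq d\beta/4$, and in particular $s>0$.
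\\
{\bf Third case: $b_0$ of frequency at most $\mu=N^{\beta/2}$.} We keep $w_0$ as in the second case. We build $b_0$ from bumps placed along the path of the packet, each of which focuses just when the packet arrives. Let $L=v\mu^{-\alpha}$, so that $L\geq1/\mu$, and let $g(x)=a(x_1/L,\mu x')$. Then $\hat g$ is supported in $\{|\xi|\leq\mu\}$. Hence $\|g\|_{H^s}^2\lesssim L\mu^{2s+1-d}$ and
\begin{equation}\label{bump}
|S(t)g(x)|\geq\tfrac12\qquad\hbox{for }\ |t|\leq c\mu^{-\alpha},\quad|x_1|\leq cL,\quad|x'|\leq c/\mu .
\end{equation}
Let $t_k=\frac c2k\mu^{-\alpha}$, let $n$ be the integer part of $\mu^\alpha$, and let $\epsilon_k$ be independent random signs. We set
$$
b_0=\sum_{k=0}^{n-1}\epsilon_k\,S(-t_k)g(\cdot-vt_ke_1)\in{\mathcal S}_0 .
$$
By the Kahane--Khintchine inequality,
$$
{\mathbb E}\|b_0\|_{H^s}^{p-1}\lesssim\big(n\|g\|_{H^s}^2\big)^{\frac{p-1}2}\lesssim\big(N^{\alpha-1}\mu^{2s+1-d}\big)^{\frac{p-1}2}.
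$$
Let $t\in[t_k,t_{k+1}]$ and $|x-vte_1|\leq\frac c{2\mu}$. Then $|x_1-vt_k|\leq cL$, so by \eqref{bump} the $k$-th term of $S(t)b_0(x)$ has modulus at least $1/2$. Whatever the other signs are, one of the two values of $\epsilon_k$ gives $|S(t)b_0(x)|\geq1/2$. Consequently ${\mathbb E}|S(t)b_0(x)|^{p-1}\geq2^{-p}$.

Since $t_n\sim c$, it follows from \eqref{packet} that the expectation of the left-hand side of \eqref{necest} is $\gtrsim\mu^{-d}$. We conclude that $N^{\alpha-1}\mu^{2s+1-d}\gtrsim1$, that is,
$$
s\geq\frac{d+1}2-\frac1\beta .
$$
The three cases together give $s\geq\max\{s_0,s_c\}$, which proves the first assertion of the theorem.

For the second one, let $\rho=\max\{2,p\}$ and $\varphi\in{\mathcal S}_0$. Suppose that for all small $\varepsilon>0$ there is a solution $u^\varepsilon$ with datum $\varepsilon\varphi$ that satisfies \eqref{pert}. Then $u^\varepsilon/\varepsilon\to S(t)\varphi$ in $L^\infty([0,T];L^\rho)$, and so $\varepsilon^{-p}f(u^\varepsilon)\to f(S(t)\varphi)$ in $L^\infty([0,T];L^{\rho/p})$. We test Duhamel's formula against $S(T)\psi$ with $\psi\in{\mathcal S}_0$, divide by $\varepsilon^p$ and let $\varepsilon\to0$. By \eqref{pert} we obtain
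$$
|\langle{\mathcal A}(\varphi),\psi\rangle|\leq C\|\varphi\|_{H^s}^p\|\psi\|_{H^{-s}} .
$$
This implies \eqref{Abound}, a contradiction. \qed

\section{Proof of Theorem \ref{energy}}

The condition $\alpha/2\geq s_c$ is equivalent to $p\leq\frac{d+\alpha}{d-\alpha}$. The inequality $\frac\alpha2>\frac{d+1}2-\frac1\beta$ is equivalent to $\beta^2+(d-1)\beta-2<0$, that is, to $\alpha>\alpha_d$. This polynomial is positive at $\beta=\frac4{d+2}$. Hence $\alpha>\alpha_d$ also implies $\beta<\frac4{d+2}$, which means $\alpha/2>d\beta/4$.

Thus Theorem \ref{main} applies with $s=\alpha/2$ if $\alpha>\alpha_d$. If $\alpha<\alpha_d$, then $\alpha/2<s_0$ and $H^{\alpha/2}\subset L^{\max\{2,p\}}$, so Theorem \ref{sharp} applies.

It remains to justify the conservation laws. Let $I$ and ${\mathcal B}$ be as in Section \ref{wp}, with \eqref{cond}, and let $\Pi_n$ be the sharp Fourier projection on $\{|\xi|\leq n\}$. It preserves ${\mathcal B}$ and has norm at most $1$ on $Y$. Hence $\Pi_n\Gamma$ has a fixed point $u^n\in{\mathcal B}$. This function has bounded frequencies and solves
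$$
i\partial_tu^n=|D|^\alpha u^n+\Pi_nf(u^n),\qquad u^n(0)=\Pi_nu_0 .
$$
It belongs to $C^1(I;H^k)$ for every $k$, and a direct computation shows that it conserves $\|u^n\|_{L^2}$ and $E(u^n)$. From $u-u^n=(1-\Pi_n)u+\Pi_n(\Gamma u-\Gamma u^n)$ we get
$$
\|u-u^n\|_Y\leq2\|(1-\Pi_n)u\|_Y\longrightarrow0 .
$$
Since $u$ and $u^n$ belong to ${\mathcal B}$, dominated convergence in \eqref{Hs} gives $u^n\to u$ in $C(I;H^{\alpha/2})$. As $E$ is continuous on $H^{\alpha/2}$, the solution $u$ conserves mass and energy.

In the defocusing case these two quantities control $\|u(t)\|_{H^{\alpha/2}}$. The same is true in the focusing case if $p<1+\frac{2\alpha}d$, by the Gagliardo--Nirenberg inequality. In both situations of the statement we have $\alpha/2>s_c$, so the existence time depends only on this norm and the local theory can be iterated. The assertion for $p=\frac{d+\alpha}{d-\alpha}$ is the case $s=s_c$ of Theorem \ref{main}. \qed

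\end{document}
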